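\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainresult}{Main Result}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}

\title{An elementary construction of isospectral\\ simply-connected homogeneous spaces}
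\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Sutton's theorem that one compact semisimple group can be embedded in $\SU(n)$ in two ways whose normal homogeneous quotients are isospectral but not locally isometric. The embeddings are explicit, and a Vandermonde determinant distinguishes them. The quotients are distinguished by their curvature at one point, so no knowledge of their isometry groups is needed. We also clarify the role of simple connectivity in the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

How much of a closed Riemannian manifold can be recovered from the eigenvalues of its Laplacian? Milnor's flat tori \cite{Mi} showed that the isometry class cannot. The methods of Sunada \cite{Sun} and Pesce \cite{Pe} give many more isospectral pairs, but the members of such a pair have a common Riemannian cover. The first closed simply-connected examples are due to Schueth \cite{Sch}. Sutton \cite[Theorem 3.6]{Sut} then found examples that are also normal homogeneous. We reprove his theorem, in the following form.

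\begin{mainresult}[Theorem \ref{main}]
There is a compact, connected, semisimple Lie group $H$ which, for every sufficiently large $n$, has reducible injective representations $\rho_1,\rho_2:H\to\SU(n)$, with images $H_1,H_2$, such that:
\begin{enumerate}
\item $\rho_1$ and $\rho_2$ are not automorphically equivalent, and no automorphism of $\SU(n)$ carries $H_1$ onto $H_2$;
\item for any bi-invariant metric on $\SU(n)$, the normal homogeneous spaces $\SU(n)/H_1$ and $\SU(n)/H_2$ are simply-connected, isospectral, and not locally isometric.
\end{enumerate}
Both conclusions also hold for the lifts of $\rho_1,\rho_2$ to the simply-connected cover of $H$. These lifts are reducible and are faithful on the Lie algebra.
\end{mainresult}

One point of wording needs care. The statement printed in \cite{Sut} calls the group simply-connected and the representations faithful. Its proof supplies injective representations of a compact connected semisimple group \cite[Corollary 3.4]{Sut}, and hence representations of the universal cover that are faithful on the Lie algebra. The Main Result contains both versions. We do not prove a version in which a simply-connected group is mapped injectively, and the argument of \cite{Sut} cannot prove it either. That argument uses representation equivalent subgroups, and we show in Proposition~\ref{sc} that simply-connected representation equivalent subgroups of $\SU(n)$ are always conjugate.

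Sutton's proof rests on two substantial results. The subgroups come from a theorem of Larsen and Pink \cite[Theorem 3]{LP}. The quotients are distinguished by Onishchik's determination of their isometry groups \cite{On}, which depends on classification. Those isometry groups can now also be obtained from the skew-torsion holonomy theorem \cite{OR,Re}. An, Yu and Yu \cite{AYY} later found much smaller isospectral quotients, of different homotopy types. Their subgroups $\operatorname{U}(2p+1)$ and $\Sp(p)\times\SO(2p+2)$ are not isomorphic, and the first is not semisimple, so they do not yield the theorem above.

The proof below uses none of these results. It needs only textbook facts about compact groups and O'Neill's curvature formula. We do keep the mechanism discovered by Larsen and Pink: symmetrized Weyl densities of products of orthogonal and symplectic groups are forced to be linearly dependent, and summing over even and odd permutations turns the dependence into an equality. (Such dependences are classified in \cite{Yu}.) There are two simplifications.
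\begin{enumerate}
\item Larsen and Pink choose formal characters and then realize them by representations. We take tensor powers of the defining representations of products of six classical groups. The two characters then differ by a Vandermonde determinant, and one evaluation proves inequivalence.
\item We add a large trivial summand. Linear algebra then recovers the subgroup from the curvature tensor of the quotient. This replaces both the computation of isometry groups and the extension of local isometries to global ones. Curvature has of course been used before to distinguish isospectral manifolds; see for instance \cite{GW}.
\end{enumerate}

Section~\ref{method} gives the criteria for isospectrality and for local non-isometry. Section~\ref{examples} builds the examples and completes the proof. Section~\ref{simply} proves the assertion about simply-connected subgroups and is not used in the proof of the Main Result.

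\medskip\noindent
{\bf Notation.}
\begin{enumerate}
\item Integrals over compact groups use Haar probability measure.
\item Representations $\rho_1,\rho_2$ of $H$ are {\bf automorphically equivalent} if $\rho_1$ is equivalent to $\rho_2\circ\beta$ for some $\beta\in\Aut(H)$.
\item We write $G=\SU(n)$. Its bi-invariant metrics are proportional, so we fix $\langle X,Y\rangle=-\tr XY$.
\item For a closed subgroup $H\le G$ with Lie algebra $\h$, we identify $\m=\h^\perp$ with the tangent space of $G/H$ at the base point. The orthogonal projection of $X$ to $\h$ is $X_\h$.
\end{enumerate}

\section{The Method}\label{method}

\subsection{Representation Equivalence}

\begin{definition}
Closed subgroups $H_1,H_2\le G$ are {\bf representation equivalent} if $\int_{H_1}\varphi=\int_{H_2}\varphi$ for every continuous class function $\varphi$ on $G$.
\end{definition}

Characters span a dense subspace of the class functions, so this says exactly that $\dim V^{H_1}=\dim V^{H_2}$ for every irreducible representation $V$ of $G$. The next lemma is well known.

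\begin{lemma}\label{iso}
If $H_1$ and $H_2$ are representation equivalent, then $G/H_1$ and $G/H_2$ are isospectral.
\end{lemma}

\begin{proof}
Regard functions on $G/H$ as right $H$-invariant functions on $G$. The curves $g\exp(tX)H$ with $X\in\m$ are geodesics. Hence the Laplacian is $-\sum X^2$, summed over an orthonormal basis of $\m$. Adding an orthonormal basis of $\h$ changes nothing, so the Laplacian is the Casimir operator of $G$. It acts on each copy of an irreducible representation $V$ by a scalar depending only on $V$. By the Peter--Weyl theorem, $L^2(G/H)$ contains $\dim V^H$ such copies.
\end{proof}

\subsection{Recovering the Subgroup from the Curvature}

O'Neill's formula \cite{ON} for a normal homogeneous space states that
\begin{equation}\label{oneill}
\kappa(X,Y):=4\langle R(X,Y)Y,X\rangle=|[X,Y]|^2+3\,|[X,Y]_\h|^2\qquad(X,Y\in\m).
\end{equation}
We also use the value of the Killing form of $\su(j)$: if $X\in\su(j)$ and $Y$ runs over an orthonormal basis of $\su(j)$, then
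\begin{equation}\label{killing}
\textstyle\sum_Y|[X,Y]|^2=2j\,|X|^2 .
\end{equation}

\begin{proposition}\label{curv}
Let $H_1,H_2\le G$ be non-trivial closed connected semisimple subgroups, each fixing pointwise a subspace of $\C^n$ of dimension greater than $n/2$. If $G/H_1$ and $G/H_2$ are locally isometric, then an automorphism of $G$ carries $H_1$ onto $H_2$.
\end{proposition}

\begin{proof}
First consider one such subgroup $H$. After conjugation, its space of fixed vectors is spanned by the last $k$ basis vectors. Then $H$ lies in the upper left block $\SU(d)$, where $d=n-k$ and $2\le d<k$. Let $\s\subset\m$ be the lower right block $\su(k)$, and let $\p\subset\m$ consist of the matrices
\[
\hat x=\begin{pmatrix}0&x\\-x^*&0\end{pmatrix},\qquad x\in M_{d\times k}(\C).
\]
Steps 1 and 2 describe $k$, $\s$ and $\p$ using only $\kappa$ and the inner product on $\m$.

\smallskip\noindent
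\emph{Step 1: the centralizer.}
Let $\z$ be the centralizer of $\h$ in $\su(n)$. It is orthogonal to $[\h,\h]=\h$, so $\z\subset\m$. Let $A$ and $Y$ run over orthonormal bases of $\h$ and $\m$. For $X\in\m$ we have $[A,X]\in\m$, and so
\[
\sum_Y|[X,Y]_\h|^2=\sum_{A,Y}\langle[A,X],Y\rangle^2=\sum_A|[A,X]|^2 .
\]
With \eqref{oneill} and \eqref{killing} this gives the usual formula for four times the Ricci curvature:
\[
\sum_Y\kappa(X,Y)=2n|X|^2+2\sum_A|[A,X]|^2 .
\]
Thus $\z$ is the set of $X\in\m$ for which the left side equals $2n|X|^2$. Also, $[Z,X]\perp\h$ whenever $Z\in\z$, so
\begin{equation}\label{central}
\kappa(Z,X)=|[Z,X]|^2\qquad(Z\in\z,\ X\in\m).
\end{equation}

\smallskip\noindent
\emph{Step 2: the blocks.}
Elements of $\z$ preserve the fixed space of $H$. Hence $\s\subset\z\subset\su(d)\oplus\R J\oplus\s$, where $J=i\diag(kI_d,-dI_k)$. Write $Z\in\z$ accordingly as $Z_0+cJ+Z_1$, and let $Y$ run over an orthonormal basis of $\z$. By \eqref{killing} and \eqref{central},
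\[
\sum_Y\kappa(Z,Y)\le 2d|Z_0|^2+2k|Z_1|^2,
\]
with equality if $Z\in\s$. Since $d<k$, the maximum of the left side on the unit sphere of $\z$ is $2k$, and it is attained exactly on the unit sphere of $\s$. Next, by \eqref{central},
\[
\mathfrak q=\{X\in\m:\kappa(Z,X)=0\text{ for all }Z\in\s\}=\m\cap(\su(d)\oplus\R J).
\]
Finally, $\p$ is the orthogonal complement of $\s\oplus\mathfrak q$ in $\m$.

\smallskip\noindent
\emph{Step 3: normalizing an isometry.}
Put $H_1$ and $H_2$ in the position above. By homogeneity, a local isometry gives a linear isometry $\phi:\m_1\to\m_2$ preserving $\kappa$. By Steps 1 and 2, the two subgroups have the same $k$, and $\phi(\s)=\s$, $\phi(\p)=\p$. We identify $\s$ with $\su(k)$ and $\p$ with $M_{d\times k}(\C)$.

The bracket of $z\in\s$ with $x\in\p$ is $-xz$. By \eqref{central}, $\kappa(z,\cdot)$ is therefore the quadratic form of the self-adjoint operator $x\mapsto-xz^2$ on $\p$. It follows that
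\[
\phi(xz^2)=\phi(x)\,\phi(z)^2 .
\]
The matrices $-z^2$ include all orthogonal projections of rank two. As $k\ge3$, their real span contains those of rank one, and so all Hermitian matrices. Hence they generate $M_k(\C)$ as a real algebra. Thus $\phi$ normalizes the algebra of right multiplications on $\p$: there is a real algebra automorphism $\gamma$ of $M_k(\C)$ with
\[
\phi(xb)=\phi(x)\gamma(b).
\]
Since $\phi$ is an isometry, $\gamma(b^*)=\gamma(b)^*$.

As $\gamma$ preserves the center, $\gamma(iI)=\pm iI$. Replacing $H_2$ and $\phi$ by their complex conjugates if necessary, we may assume that $\gamma$ is complex linear. Then $\gamma(b)=v^{-1}bv$ for a unitary $v$. The isometry $x\mapsto\phi(x)v^{-1}$ commutes with all right multiplications, so it is left multiplication by a unitary $u$. Therefore $\phi(x)=uxv$, which is the action on $\p$ of conjugation by $\diag(u,v^{-1})$. After conjugating $H_2$ by the inverse of this matrix, we may assume that $\phi$ is the identity on $\p$.

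\smallskip\noindent
\emph{Step 4: the subgroup.}
Now \eqref{oneill} gives $|[X,Y]_{\h_1}|=|[X,Y]_{\h_2}|$ for all $X,Y\in\p$. Given $A\in\su(d)$, take the $d\times k$ matrices $x=(I_d\ \ 0)$ and $y=(A\ \ 0)$. The upper left block of $[\hat x,\hat y]$ is $yx^*-xy^*=2A$. Hence $|A_{\h_1}|=|A_{\h_2}|$ for all $A\in\su(d)$. Since $A\in\h_i$ exactly when $|A_{\h_i}|=|A|$, we get $\h_1=\h_2$, and so $H_1=H_2$.
\end{proof}

\section{Building the Examples}\label{examples}

Let $L_1,\dots,L_6$ be the groups
\[
\SO(3),\quad\SO(4),\quad\SO(5),\quad\SO(6),\quad\Sp(1),\quad\Sp(2).
\]
They have ranks $1,2,2,3,1,2$ and consist of special unitary matrices of sizes $3,4,5,6,2,4$. The standard maximal torus of such a group of rank $p$ has angular coordinates $\theta_1,\dots,\theta_p$. Its elements have eigenvalues $e^{\pm i\theta_j}$, together with $1$ in the odd orthogonal case. By Weyl's integration formula, the integral of a class function over the group equals its integral over this torus against the density
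\begin{equation}\label{weyl}
\text{const}\cdot\prod_{j<j'}(x_j-x_{j'})^2\prod_j w(x_j),\qquad x_j=\cos\theta_j .
\end{equation}
Here $w(x)$ is $1$ for $\SO(2p)$, $1-x$ for $\SO(2p+1)$, and $1-x^2$ for $\Sp(p)$. For our six groups the degree in each variable is $1,2,3,4,2,4$ respectively, so it never exceeds $4$.

The number of products of these six groups with total rank $\ell$ grows like $\ell^5$. We will see that their symmetrized densities lie in a space whose dimension grows like $\ell^4$. To be definite, put
\[
\ell=10^4,\qquad r=10^{15}.
\]
For each of the $r$ choices of $a_2,\dots,a_6\in\{0,\dots,999\}$ there is a unique $a_1\in\{0,\dots,\ell\}$ for which $L_1^{a_1}\times\dots\times L_6^{a_6}$ has rank $\ell$. Call these products $K_1,\dots,K_r$. Embed each block-diagonally in $\SU(3\ell)$, adding an identity block as needed. Let $T\le\SU(3\ell)$ be the torus of matrices
\[
\diag(e^{i\theta_1},e^{-i\theta_1},\dots,e^{i\theta_\ell},e^{-i\theta_\ell},1,\dots,1).
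\]

\begin{lemma}\label{dep}
There are linearly dependent continuous functions $f_1,\dots,f_r$ on $T$ such that $\int_{K_i}\varphi=\int_T\varphi f_i$ for every $i$ and every continuous class function $\varphi$ on $\SU(3\ell)$.
\end{lemma}

\begin{proof}
An element of the standard torus of $K_i$ is conjugate in $\SU(3\ell)$ to the element of $T$ with the same coordinates. So the formula holds with $f_i$ a product of densities \eqref{weyl} in disjoint sets of variables. Since $\varphi|_T$ is symmetric in $\theta_1,\dots,\theta_\ell$, we may replace $f_i$ by its average over all permutations of the variables. Each $f_i$ is then a symmetric polynomial in $x_1,\dots,x_\ell$ of degree at most $4$ in each variable. The space of such polynomials has a basis indexed by the multisets of $\ell$ exponents from $\{0,\dots,4\}$. Its dimension is $\binom{\ell+4}{4}<5\cdot10^{14}<r$.
\end{proof}

Let $N=\frac{r!}{2}(3\ell)^{r(r+1)/2}$ and take any $n>2N$. With $A_r$ the alternating group, define a homomorphism $P:\SU(3\ell)^r\to\SU(n)$ by
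\[
P(g_1,\dots,g_r)=\Bigl(\bigoplus_{\sigma\in A_r}g_1^{\otimes\sigma(1)}\otimes\dots\otimes g_r^{\otimes\sigma(r)}\Bigr)\oplus I_{n-N}.
\]
Our group is $H=K_1\times\dots\times K_r$, and our representations are
\[
\rho_1(h)=P(h_1,h_2,h_3,\dots,h_r),\qquad \rho_2(h)=P(h_2,h_1,h_3,\dots,h_r).
\]
They are visibly reducible. Every $h_j$ has $1$ as an eigenvalue, so every eigenvalue of every $h_i$ is an eigenvalue of both $\rho_1(h)$ and $\rho_2(h)$. Hence both representations are injective. Write $H_1,H_2$ for their images.

\begin{lemma}\label{equiv}
The subgroups $H_1$ and $H_2$ are representation equivalent.
\end{lemma}

\begin{proof}
Let $\varphi$ be a continuous class function on $\SU(n)$. Then $F=\varphi\circ P$ is a class function in each of its $r$ arguments. It is also invariant under even permutations of them, since these only reorder the summands and tensor factors of $P$. By Lemma~\ref{dep} and this invariance,
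\[
\int_{T^r}F(t_1,\dots,t_r)\,f_{\sigma(1)}(t_1)\cdots f_{\sigma(r)}(t_r)\,dt
\]
equals $\int_{H_1}\varphi$ for every even permutation $\sigma$, and $\int_{H_2}\varphi$ for every odd one. Summing with signs gives
\[
\frac{r!}{2}\Bigl(\int_{H_1}\varphi-\int_{H_2}\varphi\Bigr)=\int_{T^r}F(t)\det\bigl(f_j(t_i)\bigr)\,dt .
\]
The determinant vanishes identically because the $f_j$ are linearly dependent.
\end{proof}

\begin{lemma}\label{trace}
There is an $h\in H$ such that $\tr\rho_1(h)\ne\tr\rho_2(\beta(h))$ for all $\beta\in\Aut(H)$.
\end{lemma}

\begin{proof}
For $s=1,\dots,6$ choose $g_s\in L_s$ with $\tr(I-g_s)=(\ell+1)^{-s}$; a torus element with one suitable non-zero angle will do. The group $H$ is a product of copies of the $L_s$, which we call its factors. Let $h$ have component $g_s$ in every factor of type $L_s$. If $K_i=\prod_s L_s^{a_s}$, then
\[
\chi_i:=\tr h_i=3\ell-\sum_{s=1}^6a_s(\ell+1)^{-s}.
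\]
These $r$ numbers are positive, and they are distinct by uniqueness of finite expansions in base $\ell+1$. Therefore
\[
\tr\rho_1(h)-\tr\rho_2(h)=\det\bigl(\chi_i^{\,j}\bigr)_{i,j=1}^r=\prod_i\chi_i\prod_{i<j}(\chi_j-\chi_i)\ne0 .
\]

It remains to check that $\tr\rho_2(\beta(h))=\tr\rho_2(h)$. The connected normal subgroups of $H$ with simple Lie algebra are the factors other than $\SO(4)$ and the two normal copies of $\SU(2)$ in each $\SO(4)$. Two distinct such subgroups meet non-trivially exactly when they lie in the same $\SO(4)$. So $\beta$ permutes the factors. It preserves their types, since the $L_s$ are distinguished by dimension and center. Every automorphism of $L_s$ is inner or, for $\SO(4)$ and $\SO(6)$, conjugation by an orthogonal matrix, so it preserves traces. Thus every component of $\beta(h)$ of type $L_s$ has trace $\tr g_s$. Hence $\tr\beta(h)_i=\chi_i$ for all $i$, and these traces determine the trace of $\rho_2$.
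\end{proof}

We can now assemble the proof.

\begin{theorem}\label{main}
For every $n>2N$, the reducible injective representations $\rho_1,\rho_2$ of the compact, connected, semisimple group $H$ are not automorphically equivalent, and their images are not conjugate by $\Aut(\SU(n))$. The normal homogeneous spaces $\SU(n)/H_1$ and $\SU(n)/H_2$ are simply-connected, isospectral, and not locally isometric. The same conclusions hold for the lifts of $\rho_1,\rho_2$ to the universal cover of $H$.
\end{theorem}

\begin{proof}
Lemma~\ref{trace} rules out automorphic equivalence. Suppose that $\alpha\in\Aut(\SU(n))$ carries $H_1$ onto $H_2$, and put $\beta=\rho_2^{-1}\circ\alpha\circ\rho_1\in\Aut(H)$. Up to an inner automorphism, $\alpha$ is the identity or complex conjugation. Since $\tr\rho_1$ is real, we get $\tr(\rho_2\circ\beta)=\tr\rho_1$, contrary to Lemma~\ref{trace}.

Each $H_i$ fixes a subspace of dimension $n-N>n/2$, so Proposition~\ref{curv} now shows that the quotients are not locally isometric. They are isospectral by Lemmas~\ref{equiv} and~\ref{iso}. They are simply-connected by the homotopy sequence of the fibration, because $\SU(n)$ is simply-connected and $H_i$ is connected.

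The lifts to the universal cover have the same images and have injective differentials. Equivalent unitary representations are unitarily equivalent, so an automorphic equivalence between the lifts would make $H_1$ and $H_2$ conjugate. This has been excluded.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The proof shows that no linear isometry between tangent spaces of the two quotients matches their curvature tensors.
\item The constants were chosen to make the count immediate. Our dimensions are far larger than the estimate given in \cite{Sut} for the smallest example there.
\end{enumerate}
\end{remark}

\section{Simply-Connected Subgroups}\label{simply}

We close by justifying the comment in the introduction about the word ``faithful''. The first two paragraphs of the proof follow the method of Larsen and Pink \cite{LP}; see also \cite[Section 3]{Yu}. The facts about root systems can be read from the tables in \cite{Bo}.

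\begin{proposition}\label{sc}
Let $H_1,H_2\le G=\SU(n)$ be closed, connected and simply-connected. If they are representation equivalent, then they are conjugate.
\end{proposition}

\begin{proof}
The two Haar measures have the same image in the space of conjugacy classes of $G$. Comparing supports, we see that $H_1$ and $H_2$ meet the same classes. Applying this to topological generators of maximal tori, we may assume that they share a maximal torus $S$. The finite group $\Gamma=N_G(S)/Z_G(S)$ acts isometrically on $S$ and contains both Weyl groups $W_i$. Let $\delta_i$ be the half-sum of a system of positive roots of $H_i$. The Weyl density of $H_i$ is
\[
F_i=|W_i|^{-1}\sum_{w,w'\in W_i}\sgn(ww')\,e^{w\delta_i-w'\delta_i}.
\]

Let $E$ be a compact $\Gamma$-invariant set of topological generators of $S$. The union of the $G$-conjugates of $E$ meets $S$ exactly in $E$, so $\int_EF_1=\int_EF_2$. Generators have full measure, so the $\Gamma$-averages of $F_1$ and $F_2$ agree. The longest exponents in $F_i$ are the $2w\delta_i$. They all have the same non-zero coefficient, so they survive averaging. Hence $\delta_2\in\Gamma\delta_1$, and after a conjugation we may assume $\delta_1=\delta_2$.

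Let $\Phi_i$ be the system of \emph{coroots} of $H_i$, and let $\Lambda$ be the cocharacter lattice of $S$. By simple connectivity, the simple coroots of each $H_i$ form a basis of $\Lambda$. The finite set $\Psi=\Gamma\Phi_1\cup\Gamma\Phi_2$ therefore consists of primitive vectors of $\Lambda$. The reflections in these vectors lie in $\Gamma$, so they preserve $\Lambda$ and $\Psi$. Thus $\Psi$ is a reduced root system whose Weyl group lies in $\Gamma$.

Let $\Psi'$ be an irreducible component of $\Psi$. The subsystem $\Phi_i\cap\Psi'$ generates the same lattice as $\Psi'$. The shortest non-zero vectors of any root lattice are roots, so this subsystem contains all elements of $\Psi'$ of minimal length. If $\Psi'$ is simply laced, it is thus all of $\Psi'$. Otherwise the possibilities, up to the Weyl group of $\Psi'$, are the coroot systems of the following groups.
\[
\begin{array}{c|l|l}
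\Psi'&\text{groups}&\text{half-sum }\delta\\ \hline
B_p&\prod_j\Sp(p_j),\ \ \sum_j p_j=p&(p_1,\dots,1,\ p_2,\dots,1,\ \dots)\\
C_p\ (p\ge3)&\Spin(2p),\ \Spin(2p+1)&(p-1,\dots,0),\ \ (p-\frac12,\dots,\frac12)\\
G_2&\SU(3),\ G_2&|\delta|^2=2,\ 14/3\\
F_4&\Spin(8),\ \Spin(9),\ F_4&|\delta|^2=14,\ 21,\ 39
\end{array}
\]
In the last two rows the short coroots are scaled to have squared length $2$. In every row, the Weyl group orbit of $\delta$ determines the entry. Since $\delta_1=\delta_2$, an element of the Weyl group of $\Psi$ carries $\Phi_1$ to $\Phi_2$.

After one more conjugation, $H_1$ and $H_2$ have the same root datum on $S$. The identity of $S$ then extends to an isomorphism $H_1\to H_2$. As a representation of $H_1$ on $\C^n$, this isomorphism has the same character as the inclusion. It is therefore conjugation by a unitary matrix, which may be scaled to lie in $G$.
\end{proof}

We do not know whether two isomorphic simply-connected subgroups of $\SU(n)$ that are not representation equivalent can have isospectral quotients.

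\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AYY}

\bibitem[AYY]{AYY} J. An, J.-K. Yu and J. Yu, \emph{On the dimension datum of a subgroup and its application to isospectral manifolds}, J. Differential Geom. {\bf 94} (2013), 59--85.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[GW]{GW} C. S. Gordon and E. N. Wilson, \emph{Continuous families of isospectral Riemannian metrics which are not locally isometric}, J. Differential Geom. {\bf 47} (1997), 504--529.

\bibitem[LP]{LP} M. Larsen and R. Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. {\bf 102} (1990), 377--398.

\bibitem[Mi]{Mi} J. Milnor, \emph{Eigenvalues of the Laplace operator on certain manifolds}, Proc. Nat. Acad. Sci. U.S.A. {\bf 51} (1964), 542.

\bibitem[OR]{OR} C. Olmos and S. Reggiani, \emph{The skew-torsion holonomy theorem and naturally reductive spaces}, J. Reine Angew. Math. {\bf 664} (2012), 29--53.

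\bibitem[O'N]{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. {\bf 13} (1966), 459--469.

\bibitem[On]{On} A. L. Onishchik, \emph{The group of isometries of a compact Riemannian homogeneous space}, in: Differential Geometry and its Applications (Eger, 1989), North-Holland, 1992, 597--616.

\bibitem[Pe]{Pe} H. Pesce, \emph{Repr\'esentations relativement \'equivalentes et vari\'et\'es riemanniennes isospectrales}, Comment. Math. Helv. {\bf 71} (1996), 243--268.

\bibitem[Re]{Re} S. Reggiani, \emph{On the affine group of a normal homogeneous manifold}, Ann. Global Anal. Geom. {\bf 37} (2010), 351--359.

\bibitem[Sch]{Sch} D. Schueth, \emph{Continuous families of isospectral metrics on simply connected manifolds}, Ann. of Math. {\bf 149} (1999), 287--308.

\bibitem[Sun]{Sun} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. {\bf 121} (1985), 169--186.

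\bibitem[Sut]{Sut} C. J. Sutton, \emph{Isospectral simply-connected homogeneous spaces and the spectral rigidity of group actions}, Comment. Math. Helv. {\bf 77} (2002), 701--717; arXiv:math/0301376.

\bibitem[Yu]{Yu} J. Yu, \emph{On the dimension datum problem and the linear dependence problem}, arXiv:1303.0811.

\end{thebibliography}

\end{document}
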